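\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[letterpaper,textheight=9in,textwidth=7in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmO}{\mathcal{O}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\begin{center}
{\Large\bf Unbranched resonances in large bounded domains --- steady versus oscillatory onset}
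\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An unbranched resonance is expected to make the onset of instability in an interval of large length $L$ gradual, with a steady front that advances continuously with the parameter. We construct this front for general parabolic systems with an invariant subspace and locate it up to an error $o(1)$, uniformly through onset. We then show that its small eigenvalues solve the characteristic equation of a feedback loop, with a delay of order $L$ and an explicit gain $K$. For real modes, a front built from stable pieces is stable when $K<1$. When $K>1$, it loses stability to oscillations within $\rmO(L^{-1})$ of the resonance. For oscillatory modes, any nonzero gain generically destabilizes it. Gradual, steady onset is therefore not universal: after a cubic damping term is added to the standard example, there is no stable steady state along the gradual branch.
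\end{abstract}

\setlength{\parskip}{4pt}
\setlength{\parindent}{0pt}

\section{Introduction}
In an open flow, a disturbance can grow and still be washed out of the apparatus. A nontrivial state persists only once growth outpaces transport, at the transition from convective to absolute instability. In a long domain this state ends in a front, and a bifurcation diagram records where the front comes to rest. The diagram describes an experiment only if the resting front is stable.

\textbf{Unbounded domains.}
Classically, the transition occurs when a branch point of the dispersion relation crosses the imaginary axis \cite{vS}. It can occur earlier when a slowly decaying mode of one component forces a resonant mode of another \cite{Hol,HS,FHS}. The spatial exponents involved are then analytic in the temporal growth rate, and the resonance is called \emph{unbranched}.

\textbf{Large bounded domains.}
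A branch point produces a steep bifurcation diagram \cite{CC,TPK}. Avery, Dedina, Smith, and Scheel \cite{ADSS} discovered that an unbranched resonance produces a gradual one. They found that the fraction $\Xi$ of the domain behind the front satisfies
\begin{equation}\label{e:old}
\Xi\to\frac{\nu_0^\mathrm{u}}{\nu_0^\mathrm{u}+|\nu_1^\mathrm{s}|}\qquad\text{as }L\to\infty,
\end{equation}
where $\nu_0^\mathrm{u}$ is the detuning from resonance and $|\nu_1^\mathrm{s}|$ is a decay rate in the wake. They derived this law from passage times in a planar model, transferred it to coupled amplitude equations, and tested it numerically. Their equation for finite $L$ contains an undetermined constant. They left a rigorous general treatment open and did not analyze stability of the front. The recent review \cite[\S7.3]{AHS} still lists bounded domains among its open problems.

\textbf{Main objective.}
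We aim to prove a sharp form of \eqref{e:old} for general systems, without comparison principles, and to decide when the gradual branch can be observed.

\textbf{Model problems.}
Our guiding example is
\begin{equation}\label{e:model}
\begin{aligned}
u_t&=u_{xx}+u_x+\mu u-u^3+h(v),\\
v_t&=d(1+\rmi\alpha)v_{xx}+v_x+(\rho+\rmi\beta)v-(1+\rmi\gamma)|v|^2v-\chi u^2v,
\end{aligned}
\end{equation}
on $-L<x<0$, with downstream and upstream boundary conditions
\begin{equation}\label{e:bc}
(u,v)=(u_0,v_0)\ \text{ at }x=-L,\qquad (u,v)=0\ \text{ at }x=0.
\end{equation}
In the \emph{KPP-KPP system}, $v$ is real, $\alpha=\beta=\gamma=0$, and $h(v)=v^\kappa$ with an integer $\kappa\geq1$. In the \emph{CGL-KPP system}, $v$ is complex, $h(v)=|v|^2$, and $\kappa=2$. For $\chi=0$ these are the systems of \cite{ADSS}. The cubic cross-damping $\chi>0$ changes neither the dispersion relation of the trivial state nor the resonance.

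\textbf{Main result --- informal.}
Let $T_1$ be the length of the plateau behind the front and $T_0=L-T_1$ the length of the leading edge. Let $a$ be the spatial decay rate of $u$ in the leading edge. Let $\sigma_0$ and $\sigma_1$ be those of $v$ in the leading edge and on the plateau. The detuning is $\delta=a-\kappa\sigma_0$, and it vanishes at $\mu=\mu_\mathrm{res}$.
\begin{itemize}
\item \emph{Position (Theorem \ref{t:ex}).} Uniformly through onset, $L\Xi=T_1+\rmO(\rme^{-\eta T_1})$ for some $\eta>0$, where
\[
\rme^{\kappa\sigma_1T_1}=c\,\frac{\rme^{\delta T_0}-1}{\delta}
\]
and $c$ is an explicit Melnikov integral. This proves \eqref{e:old}, with $\nu_0^\mathrm{u}=\delta$ and $|\nu_1^\mathrm{s}|=\kappa\sigma_1$, and determines the constant left free in \cite{ADSS}.
\item \emph{Stability (Theorem \ref{t:st}).} For real modes, and with stable building blocks, the front is stable if the gain $K=\kappa(\sigma_1-\sigma_0)/a$ is less than one. If $K>1$, the number of unstable eigenvalues tends to infinity with $L$. For oscillatory modes, this generically happens for every nonzero gain.
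\item \emph{Oscillatory onset (Theorem \ref{t:hopf}).} For real modes with $K>1$, stability ends in a Hopf bifurcation at $\mu-\mu_\mathrm{res}=\rmO(L^{-1})$, while $\Xi$ is still $\rmO(L^{-1}\log L)$. The period is of order $L$.
\end{itemize}
Theorem \ref{t:mod} verifies the hypotheses for \eqref{e:model} and gives the critical value of $\chi$ in closed form. The case $\chi=0$ has gain exactly zero.

The mechanism is as follows. Shifting the front by $\zeta$ changes $v^\kappa$ ahead of it by the relative amount $-\kappa(\sigma_1-\sigma_0)\zeta$. This signal travels to the upstream boundary, is converted into a change in the tail of $u$, and travels back. On arrival it shifts the front by $-K\zeta$.

\textbf{Technical contribution.}
The decomposition into boundary layer, front, and leading edge is that of \cite{ADSS}. Instead of desingularizing the origin, we divide $u$ and $v$ by their separate envelopes. The resonant coupling then becomes a multiple of a probability density, and one linear lemma yields both existence and the characteristic equation. The gluing is in the spirit of \cite{Lin}, and the separation of the spectrum into contributions of the pieces is in the spirit of \cite{SS}. Instability through round trips of two waves goes back to Kulikovskii \cite{Kul}; here, one of the two reflectors is a free front. The resulting spectra resemble those of equations with long delay \cite{LWY}.

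\textbf{Outline.}
We construct the front in \S\ref{s:ex}, study its stability in \S\ref{s:st}, and treat \eqref{e:model} in \S\ref{s:mod}. Remaining questions are collected in \S\ref{s:d}.

\section{Steady fronts --- gradual onset}\label{s:ex}

\subsection{Building blocks and front position}
We consider, with boundary conditions \eqref{e:bc} and $\mu$ in a compact interval $I$,
\begin{equation}\label{e:sys}
u_t=D_uu_{xx}+C_uu_x+f(u,v;\mu),\qquad v_t=D_vv_{xx}+C_vv_x+g(u,v;\mu).
\end{equation}
Here $u\in\R^{n_u}$ and $v\in\K^{n_v}$, with $\K=\R$ or $\C$. The matrices are constant, and the eigenvalues of $D_u$ and $D_v$ have positive real part. The functions $f,g$ are smooth in the real sense, and
\[
g(u,0)=0,\qquad f(0,v)=h(v)+\rmO(|v|^{\kappa+1}),
\]
where $h$ is a homogeneous polynomial of degree $\kappa\geq1$. If $\K=\C$, we require the gauge symmetry $f(u,\rme^{\rmi\varphi}v)=f(u,v)$, $g(u,\rme^{\rmi\varphi}v)=\rme^{\rmi\varphi}g(u,v)$.

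With $\bu=(u,u_x)$ and $\bv=(v,v_x)$, steady states solve a first-order system
\begin{equation}\label{e:ode}
\bu'=F(\bu,\bv),\qquad \bv'=G(\bu,\bv).
\end{equation}
The leading part of $F(0,\bv)$ is $H(\bv)=(0,-D_u^{-1}h(v))$. In each phase space, $\cD$ denotes the subspace of homogeneous Dirichlet data. An eigenvalue parameter adds $\lambda B$ to the linearization of \eqref{e:ode}, where $B=\mathrm{diag}(B_u,B_v)$, $B_u\bu=(0,D_u^{-1}u)$, and $B_v\bv=(0,D_v^{-1}v)$. Let $\bp_0=0$, and let $\bp_1\neq0$ be another zero of $F(\cdot,0)$. We set
\[
A_j^u(\lambda)=F_\bu(\bp_j,0)+\lambda B_u,\qquad A_j^v(\lambda)=G_\bv(\bp_j,0)+\lambda B_v,\qquad j=0,1,
\]
and omit the argument when $\lambda=0$. Note that $G_\bv(\bu,0)$ is $\K$-linear.

The objects in the following list are assumed to be continuous in $\mu$, with uniform bounds. Throughout, $\eta$ and $C$ are positive constants that may change from line to line.
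\begin{itemize}
\item[(H1)] \emph{Spatial modes.} The matrix $A_1^u$ is hyperbolic, with $n_u$ stable eigenvalues. The matrix $A_0^u$ has a simple eigenvalue $-a<0$, with $n_u$ eigenvalues strictly to its left and $n_u-1$ strictly to its right. Each $A_j^v$ has a simple eigenvalue $\nu_j\in\K$ with $\sigma_j:=-\Re\nu_j>0$, with $n_v-1$ eigenvalues strictly to its left and $n_v$ strictly to its right. Writing $-a+\theta_u(\lambda)$ and $\nu_j+\theta_j(\lambda)$ for the continuations to small $\lambda$, the number $\tau:=\theta_u'(0)-\theta_0'(0)$ has positive real part.
\item[(H2)] \emph{Boundary layer.} There is a solution of \eqref{e:ode} on $y\geq0$ with $(u,v)(0)=(u_0,v_0)$ and
\[
\bu_\mathrm{b}=\bp_1+\rmO(\rme^{-\eta y}),\qquad \bv_\mathrm{b}=\rme^{\nu_1y}\big(e_1+\rmO(\rme^{-\eta y})\big),
\]
where $e_1\ne0$ is an eigenvector for $\nu_1$. Its variational equation has no nonzero solution that starts in $\cD$ and satisfies $\bu=\rmO(1)$, $\bv=\rmO(\rme^{-\sigma_1y})$.
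\item[(H3)] \emph{Front.} There is a solution of $\bq'=F(\bq,0)$ with $\bq(-\infty)=\bp_1$ and $\bq=\rme^{-a\xi}(e_u+\rmO(\rme^{-\eta\xi}))$ as $\xi\to\infty$, where $e_u\neq0$ is an eigenvector for $-a$. Every solution of $\bu'=F_\bu(\bq,0)\bu$ that is bounded at $-\infty$ and $\rmO(\rme^{-a\xi})$ at $+\infty$ is a multiple of $\bq'$. The solutions of $\bv'=G_\bv(\bq,0)\bv$ that are $\rmO(\rme^{-\sigma_1\xi})$ at $-\infty$ and $\rmO(\rme^{-\sigma_0\xi})$ at $+\infty$ are the multiples of one solution $\bw$. It satisfies $\rme^{-\nu_1\xi}\bw\to e_1$ at $-\infty$ and $\rme^{-\nu_0\xi}\bw\to e_0$ at $+\infty$, exponentially, where $e_0\neq0$ is an eigenvector for $\nu_0$.
\item[(H4)] \emph{Upstream boundary.} The spectral subspaces $E_u^+$ of $A_0^u$ for $\Re\nu\geq-a$ and $E_v^+$ of $A_0^v$ for $\Re\nu>-\sigma_0$ are complementary to $\cD$. The constant $c$ in \eqref{e:c} is positive whenever $\delta:=a-\kappa\sigma_0\geq0$.
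\end{itemize}
To define $c$, let $V_+(0)$ be the unique point of $\cD\cap(e_0+E_v^+)$. Let $\Psi(0)$ be the linear functional that equals $1$ on $e_u$ and vanishes on $\cD$ and on the spectral subspace of $A_0^u$ for $\Re\nu>-a$. For $x\leq0$, set
\begin{equation}\label{e:VPsi}
V_+(x)=\rme^{(A_0^v-\nu_0)x}V_+(0),\qquad \Psi(x)=\Psi(0)\rme^{-(A_0^u+a)x},\qquad k(x)=-\Psi(x)H(V_+(x)).
\end{equation}
All three converge exponentially as $x\to-\infty$, and $\Psi(x)e_u=1$. With $k_\infty=k(-\infty)$, we put
\begin{equation}\label{e:c}
c=k_\infty+\delta\int_{-\infty}^0\rme^{\delta x}\big(k(x)-k_\infty\big)\,\rmd x .
\end{equation}
This is defined and continuous in $\mu$ also for slightly negative $\delta$.

We fix a small threshold $\vartheta>0$ and let $L\Xi$ be the distance from $x=-L$ to the right end of $\{|u|>\vartheta\}$. We use the translate of $\bq$ whose last crossing of this threshold is at $\xi=0$. This crossing is transverse by (H3).

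\begin{theorem}\label{t:ex}
Assume (H1)--(H4). There are $L_*,\delta_*>0$ such that, for $L\geq L_*$ and $\delta(\mu)\geq-\delta_*$, the equations
\begin{equation}\label{e:T}
\rme^{\kappa\sigma_1T_1}=c\int_0^{T_0}\rme^{\delta \xi}\,\rmd\xi,\qquad T_0+T_1=L,
\end{equation}
have a unique positive solution, and \eqref{e:sys}, \eqref{e:bc} has a nondegenerate steady state, smooth in $\mu$, with
\[
|L\Xi-T_1|\leq C\rme^{-\eta T_1}.
\]
The constants are independent of $\mu$ and $L$.
\end{theorem}

Write $\cI(w)=\int_0^1\rme^{wt}\rmd t$. Solving \eqref{e:T}, we obtain
\begin{equation}\label{e:asy}
L\Xi=\frac{\delta L+\log(c/\delta)}{\delta+\kappa\sigma_1}+o(1)\quad\text{for fixed }\delta>0,\qquad
L\Xi=\frac{\log\big(cL\,\cI(m)\big)}{\kappa\sigma_1}+o(1)\quad\text{for }\delta L\to m\in\R .
\end{equation}
The first error is exponentially small in $L$.

A \emph{limiting sequence} is a sequence of pairs $(\mu,L)$ with $L\to\infty$ and $\mu\to\mu_\infty$, where $\delta(\mu_\infty)\geq0$. We suppress its index. By compactness of $I$, a property that holds eventually along every limiting sequence holds for all $L\geq L_*$ and $\delta\geq-\delta_*$, for suitable $L_*$ and $\delta_*$.

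\subsection{Envelopes and an approximate solution}
Along a limiting sequence, $c\int_0^L\rme^{\delta\xi}\rmd\xi\to\infty$. The left side of the first equation in \eqref{e:T} increases with $T_1$ and the right side decreases, so there is a unique solution. The right side is at most $\rme^{(c+|\delta|)T_0}$, so $T_1\leq CT_0$. Hence $T_0\geq L/C$, and then $T_1\to\infty$.

\textbf{Weighted variables.}
We use $x$, $y=x+L$, and $\xi=x+T_0$ interchangeably, and set $Z=(U,V)$, where
\[
(\bu,\bv)=(U,\rme^{\nu_1y}V)\ \text{ for }\xi\leq0,\qquad (\bu,\bv)=(\rme^{-a\xi}U,\rme^{\nu_1T_1+\nu_0\xi}V)\ \text{ for }\xi\geq0 .
\]
Let $r$ be the modulus of the factor in front of $V$. By gauge symmetry its phase drops out, and \eqref{e:ode} becomes $Z'=\cF(x,Z)$, that is,
\begin{equation}\label{e:w}
\begin{aligned}
U'&=F(U,rV),& V'&=r^{-1}G(U,rV)-\nu_1V,&&\xi<0,\\
U'&=aU+\rme^{a\xi}F(\rme^{-a\xi}U,rV),\quad& V'&=r^{-1}G(\rme^{-a\xi}U,rV)-\nu_0V,\quad&&\xi>0.
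\end{aligned}
\end{equation}
The resonant term has the coefficient
\[
\Pi(\xi)=r^\kappa\rme^{a\xi}=\rme^{-\kappa\sigma_1T_1+\delta\xi}\ \text{ for }\xi\geq0,\qquad \Pi(\xi)=0\ \text{ for }\xi<0 .
\]
Equation \eqref{e:T} says that $c\Pi$ is a probability density on $[0,T_0]$. It is uniformly bounded, since it is monotone there and $\Pi(T_0)=\Pi(0)+\delta/c$.

Let $\cF_\mathrm{f}$ be the limit of the right side of \eqref{e:w} as $r\to0$ at fixed $\xi$. We have $G(\bu,0)=0$ and $F(\bu,\bv)=F(\bu,0)+H(\bv)+\rmO(|\bu||\bv|+|\bv|^{\kappa+1})$. Taylor's formula therefore gives
\begin{equation}\label{e:exp}
\cF=\cF_\mathrm{f}+(\Pi H(V),0)+\rmO(r),\qquad
\cF_\mathrm{f}=\big((A_0^u+a)U,(A_0^v-\nu_0)V\big)+\rmO(\rme^{-a\xi})\ \text{ for }\xi>0,
\end{equation}
with errors measured in $C^2$ on bounded sets of $Z$. In particular,
\begin{equation}\label{e:second}
\int_{-L}^0\sup_{|Z|\leq C}|\partial_Z^2\cF|\,\rmd x=\rmO(T_1).
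\end{equation}

\textbf{Two elementary estimates.}
Consider $Y'=NY+R$ on an interval $[x_1,x_2]$ of length at most $L$. Suppose that $N$ has complementary spectral projections $P^\pm$ with $|\rme^{Nt}P^-|+|\rme^{-Nt}P^+|\leq C$ for $0\leq t\leq L$. Variation of constants gives
\begin{equation}\label{e:voc}
\|P^-Y\|_\infty\leq C\big(|P^-Y(x_1)|+\|R\|_1\big),\qquad \|P^+Y\|_\infty\leq C\big(|P^+Y(x_2)|+\|R\|_1\big).
\end{equation}
If the range of $P^+$ is uniformly complementary to $\cD$, then $|P^+Y|\leq C(|P^-Y|+\mathrm{dist}(Y,\cD))$, and so
\begin{equation}\label{e:vocD}
\|Y\|_\infty\leq C\big(|P^-Y(x_1)|+\mathrm{dist}(Y(x_2),\cD)+\|R\|_1\big).
\end{equation}

Next, let
\[
\phi_m(z)=\frac{\cI(m-z)}{\cI(m)},\qquad \phi_\infty(z)=\rme^{-z}.
\]
These are Laplace transforms of probability measures on $[0,1]$, and $\phi_m\to\phi_\infty$ locally uniformly as $m\to\infty$. For small $\theta\in\C$ with $T_0\Re\theta$ bounded above, we claim that
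\begin{equation}\label{e:ker}
\int_0^{T_0}\Pi(\xi)k(x)\rme^{\theta\xi}\,\rmd\xi=\phi_{\delta T_0}(-\theta T_0)+\rmO(|\theta|+\rme^{-\eta T_1}).
\end{equation}
Indeed, $\phi:=\phi_{\delta T_0}(-\theta T_0)=c\int_0^{T_0}\Pi\rme^{\theta\xi}\rmd\xi$ is bounded, and $\Pi(T_0)\rme^{\theta T_0}=\Pi(0)+(\delta+\theta)\phi/c$. The left side of \eqref{e:ker} thus equals
\[
\frac{k_\infty\phi}{c}+\Big(\Pi(0)+\frac{(\delta+\theta)\phi}{c}\Big)\int_{-T_0}^0\rme^{(\delta+\theta)x}(k-k_\infty)\,\rmd x,
\]
and the claim follows from \eqref{e:c}.

\textbf{Matching the three pieces.}
The weighted boundary layer $Z_\mathrm{b}=(\bu_\mathrm{b},\rme^{-\nu_1y}\bv_\mathrm{b})$ solves \eqref{e:w} for $\xi<0$. The weighted front,
\[
Z_\mathrm{f}=(\bq,\rme^{-\nu_1\xi}\bw)\ \text{ for }\xi\leq0,\qquad Z_\mathrm{f}=(\rme^{a\xi}\bq,\rme^{-\nu_0\xi}\bw)\ \text{ for }\xi\geq0,
\]
solves $Z'=\cF_\mathrm{f}$. It connects $(\bp_1,e_1)$, the limit of $Z_\mathrm{b}$, to $(e_u,e_0)$. In the leading edge we use $Z_+=(U_+,V_+)$, where
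\[
U_+'=(A_0^u+a)U_++\Pi H(V_+),\qquad U_+|_{\xi=0}\in E_u^+,\qquad U_+|_{x=0}\in\cD .
\]
By \eqref{e:vocD}, this problem has a unique solution, which is uniformly bounded.

Choose $\eps>0$ so small that $2\eps T_1\leq T_0$ and $\Pi\leq\rme^{-\kappa\sigma_1T_1/2}$ for $\xi\leq2\eps T_1$. On $0\leq\xi\leq\eps T_1$, the strictly stable and strictly unstable components of $U_+$ are then $\rmO(\rme^{-\eta T_1})$, by variation of constants. For the neutral component, we use $(\Psi U_+)'=-\Pi k$ and $\Psi U_+|_{x=0}=0$. Together with \eqref{e:ker} at $\theta=0$, this gives $\Psi U_+=1+\rmO(\rme^{-\eta T_1})$ on the same range. Therefore
\[
Z_+=(e_u,e_0)+\rmO(\rme^{-\eta T_1})\qquad\text{for }0\leq\xi\leq\eps T_1 .
\]

Let $Z_\mathrm{app}$ equal $Z_\mathrm{b}$ up to $y=T_1/2$, then $Z_\mathrm{f}$, and $Z_+$ from $\xi=\eps T_1$ on, with smooth convex interpolation on the two unit intervals at the ends of the middle piece. It satisfies the boundary conditions. The mismatches at the junctions are $\rmO(\rme^{-\eta T_1})$. By \eqref{e:exp}, the residual of $Z_\mathrm{f}$ is $\rmO(r+\Pi)$ and that of $Z_+$ is $\rmO(r+\rme^{-a\xi})$. Hence
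\begin{equation}\label{e:res}
\|Z_\mathrm{app}'-\cF(\cdot,Z_\mathrm{app})\|_1\leq C\rme^{-\eta T_1}.
\end{equation}
The linearization $\cA=\partial_Z\cF(\cdot,Z_\mathrm{app})$ is uniformly bounded. With a constant block $*$, it satisfies
\begin{align}
\cA&=\cA_1+\rmO(\rme^{-\eta y}+\rme^{\eta\xi}),\qquad \cA_1=\begin{pmatrix}A_1^u&0\\ *&A_1^v-\nu_1\end{pmatrix},&&\xi<0,\label{e:A1}\\
\cA&=\begin{pmatrix}A_0^u+a&\Pi H'(V_+)\\0&A_0^v-\nu_0\end{pmatrix}+\rmO(\rme^{-\eta\xi}),&&\xi>0.\label{e:A0}
\end{align}

\subsection{The feedback loop}
We complexify the linearized problem. If $\K=\C$, this replaces $V$ by a pair, whose second member stands for $\bar V$ and has conjugate coefficients. In both cases, define
\begin{equation}\label{e:Delta}
K=\frac{\kappa(\nu_0-\nu_1)}{a},\qquad \Phi(\lambda)=\phi_{\delta T_0}\big((\theta_u(\lambda)-\theta_0(\lambda))T_0\big),\qquad
\Delta(\lambda)=1+\tfrac12\Big(K\Phi(\lambda)+\overline{K\Phi(\bar\lambda)}\Big).
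\end{equation}
For $\K=\R$, this is $\Delta=1+K\Phi$. Along a limiting sequence,
\begin{equation}\label{e:D0}
\Delta(0)=1+\Re K=(\delta+\kappa\sigma_1)/a
\end{equation}
has a positive limit. In the next lemma, $\zeta$ measures the displacement of the front and $s$ is a mismatch in the upstream boundary condition.

\begin{lemma}\label{l:loop}
Along a limiting sequence, let $\lambda\to0$ in such a way that
\begin{equation}\label{e:adm}
L\,\Re\theta_j(\lambda),\quad L\,\Re\theta_j(\bar\lambda)\quad(j=0,1),\quad\text{and}\quad -L\,\Re\theta_u(\lambda)\quad\text{are bounded above.}
\end{equation}
Let $Y=(U,V)$ be uniformly bounded solutions of
\begin{equation}\label{e:lin}
Y'=(\cA+\lambda B)Y+R,\qquad Y|_{y=0}\in\cD,\qquad Y|_{x=0}-s(e_u,0)\in\cD,
\end{equation}
with $s\in\C$ and $\|R\|_1\to0$. Set $\zeta=U|_{\xi=0}\cdot\bq'(0)/|\bq'(0)|^2$. Then
\begin{equation}\label{e:loop}
\rme^{-\theta_u(\lambda)T_0}s=-a\,\zeta\,\Delta(\lambda)+o(1).
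\end{equation}
If moreover $\zeta\to0$ and $s\to0$, then $\|Y\|_\infty\to0$.
\end{lemma}

\begin{proof}
Since $e_u\notin\cD$, the numbers $s$ are bounded. It suffices to argue along subsequences, so we may assume that $Y$ converges locally uniformly as a function of $y$, and also as a function of $\xi$. We introduce a cutoff length $\ell$ and call a quantity \emph{negligible} if the upper limit of its norm along the sequence tends to zero as $\ell\to\infty$.

\emph{Step 1: boundary layer.} The limit in $y$ is a bounded solution of the variational equation at $Z_\mathrm{b}$ that starts in $\cD$. It vanishes by (H2).

\emph{Step 2: plateau.} Let $P^+$ be the spectral projection of $\cA_1+\lambda B$ that continues the strictly unstable projection of $\cA_1$. The remaining eigenvalues are uniformly stable, except for $\theta_1(\lambda)$ and, if $\K=\C$, $\overline{\theta_1(\bar\lambda)}$. Their eigenvectors have $U=0$ and lie in separate blocks. By \eqref{e:adm}, we can thus use \eqref{e:voc} on $\ell\leq y\leq T_1-\ell$, treating the error in \eqref{e:A1} as a negligible forcing. By Step 1, $P^-Y$ is uniformly negligible there.

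\emph{Step 3: front.} The limit $Y_\infty$ in $\xi$ is a bounded solution of the variational equation of $\cF_\mathrm{f}$ at $Z_\mathrm{f}$. The system $\bq'=F(\bq,0)$, $\bw'=G_\bv(\bq,0)\bw$ is autonomous and linear in $\bw$, so $(\bq',\bw'-\nu_1\bw)$ solves its variational equation. The weighted version $Y_\mathrm{f}$ of this solution satisfies
\[
Y_\mathrm{f}(-\infty)=0,\qquad Y_\mathrm{f}(+\infty)=\big(-ae_u,(\nu_0-\nu_1)e_0\big).
\]
By (H3), $Y_\infty=(\lim\zeta)Y_\mathrm{f}+(0,\tilde V)$, where $\tilde V$ lies in the span of the weighted $\bw$ and, if $\K=\C$, its conjugate partner. If $\tilde V\neq0$, then $Y_\infty(-\infty)$ is a nonzero vector in $\ker\cA_1$, contrary to Step 2. Thus $Y_\infty=(\lim\zeta)Y_\mathrm{f}$, and $Y|_{\xi=\ell}-\zeta Y_\mathrm{f}(+\infty)$ is negligible.

\emph{Step 4: transport upstream.} The definitions \eqref{e:VPsi} extend to small $\lambda$ if we use $A_0^v(\lambda)$, $A_0^u(\lambda)$, and the continued eigenvalues and eigenvectors. The resulting functions $V_+^\lambda$ and $\Psi^\lambda$ differ from $V_+$ and $\Psi$ by $o(1)$, uniformly on $x\leq0$. The difference
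\begin{equation}\label{e:V}
V-\zeta(\nu_0-\nu_1)\rme^{\theta_0(\lambda)\xi}V_+^\lambda(x)
\end{equation}
lies in $\cD$ at $x=0$ and is negligible at $\xi=\ell$. By \eqref{e:A0}, on $\xi\geq\ell$ it solves the equation with constant matrix $A_0^v(\lambda)-\nu_0$, up to a forcing that is negligible in $L^1$. By \eqref{e:vocD}, it is uniformly negligible there. If $\K=\C$, the second member of the pair is approximated in the same way by $\zeta(\bar\nu_0-\bar\nu_1)\exp\big(\overline{\theta_0(\bar\lambda)}\xi\big)\overline{V_+}$.

\emph{Step 5: transport downstream.} The row vector $\rme^{-\theta_u\xi}\Psi^\lambda$ is bounded on $\xi\geq0$ and solves the adjoint equation for the matrix $A_0^u(\lambda)+a$. Pairing it with the equation for $U$ and using Step 3 gives, up to negligible terms,
\[
\rme^{-\theta_uT_0}s+a\zeta=\int_\ell^{T_0}\rme^{-\theta_u\xi}\,\Pi\,\Psi H'(V_+)V\,\rmd\xi .
\]
By homogeneity, $H'(V_+)V_+=\kappa H(V_+)$. If $\K=\C$, gauge invariance shows that $H'(V_+)$ maps each of $(V_+,0)$ and $(0,\overline{V_+})$ to $\frac\kappa2H(V_+)$. We insert Step 4, using $\|\Pi\|_1=1/c$ and $\int_0^\ell\Pi\to0$. By \eqref{e:ker}, the integral equals $-a\zeta(\Delta(\lambda)-1)$ up to a negligible term. Letting $\ell\to\infty$ proves \eqref{e:loop}.

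Finally, suppose that $\zeta\to0$ and $s\to0$. Steps 1 and 3 show that $Y\to0$ for bounded $y$ and for bounded $\xi$. Then \eqref{e:voc} controls $Y$ on the plateau, and Step 4 controls $V$ on $\xi\geq\ell$. The forcing in the equation for $U$ is now negligible in $L^1$, so \eqref{e:vocD} controls $U$ on $\xi\geq\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ex}]
For $\lambda=s=0$, solutions of \eqref{e:lin} satisfy $\|Y\|_\infty\leq C\|R\|_1$. Otherwise, there would be a limiting sequence with $\|Y\|_\infty=1$ and $\|R\|_1\to0$. Then \eqref{e:loop} and \eqref{e:D0} give $\zeta\to0$, so $\|Y\|_\infty\to0$, a contradiction. The number of boundary conditions equals the dimension, so the linear problem is uniquely solvable for every $R$.

We now solve \eqref{e:w} for $Z=Z_\mathrm{app}+Y$. By \eqref{e:second}, the nonlinear remainder has Lipschitz constant $\rmO(T_1\varrho)$ from $L^\infty$ to $L^1$ on the ball $\|Y\|_\infty\leq\varrho$. Take $\varrho$ to be a small multiple of $1/T_1$. By \eqref{e:res} and the contraction principle, there is a unique solution in this ball, and $\|Y\|_\infty\leq C\rme^{-\eta T_1}$.

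The linearization at this solution differs from $\cA$ by $\rmO(T_1\rme^{-\eta T_1})$ in $L^1$, so it is invertible. The implicit function theorem and local uniqueness give smoothness in $\mu$. Lastly, $\bu=\bq+\rmO(\rme^{-\eta T_1})$ on $\xi\geq-1$, and the transverse threshold crossing gives the estimate on $\Xi$.
\end{proof}

The small change in the linearization can be absorbed in $R$. From now on, $\cA$ denotes the linearization at the true steady state, and Lemma \ref{l:loop} remains valid.

\section{Delayed feedback --- oscillatory onset}\label{s:st}

\subsection{Stability criteria}
The linearization of \eqref{e:sys} is sectorial with compact resolvent. We call a steady state \emph{stable} if all its eigenvalues have negative real part, and \emph{unstable} if one has positive real part. These properties imply, respectively, nonlinear exponential stability and nonlinear instability in $H^1$ \cite[Thms.~5.1.1, 5.1.3]{Hen}. To prove stability, we need the separate building blocks to be stable.
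\begin{itemize}
\item[(H5)] We have $\K=\R$, and the following holds for $\Re\lambda\geq0$, $\lambda\neq0$. The matrices $A_1^u(\lambda)$, $A_1^v(\lambda)-\nu_1$, $A_0^u(\lambda)+a$, and $A_0^v(\lambda)-\nu_0$ are hyperbolic. The unstable subspaces of the last two meet $\cD$ only in $0$. After adding the eigenvalue terms, the three linear problems in (H2) and (H3) have no nonzero solutions with the boundary and growth conditions stated there.
\end{itemize}

\begin{theorem}\label{t:st}
Assume (H1)--(H4), and consider the steady state of Theorem \ref{t:ex}.
\begin{itemize}
\item[(i)] If (H5) holds and $K<1$ on $I$, then it is stable for all $L\geq L_*$ and $\delta\geq-\delta_*$, after adjusting $L_*$ and $\delta_*$.
\item[(ii)] Fix $\mu$ with $\delta>0$, $\tau\in\R$, and $\Re K\neq0$. For each $j\in\mathbb{Z}$, as $L\to\infty$, there is a simple eigenvalue
\[
\lambda_j=\frac{\log(-\Re K)+2\pi\rmi j+o(1)}{\tau T_0}.
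\]
In particular, the number of unstable eigenvalues tends to infinity if $\Re K>1$.
\item[(iii)] Fix $\mu$ with $\delta>0$, $\tau\notin\R$, and $K\neq0$. Then the number of unstable eigenvalues tends to infinity with $L$.
\end{itemize}
\end{theorem}

For $K>1$, let $m_\mathrm{H}=m_\mathrm{H}(K)$ be the smallest $m$ for which
\begin{equation}\label{e:mH}
\int_0^1\rme^{mt}\big(1+K\rme^{-\rmi\omega t}\big)\,\rmd t=0
\end{equation}
has a solution $\omega=\omega_\mathrm{H}>0$. Lemma \ref{l:roots} shows that both numbers are well defined and that $m_\mathrm{H}>0$.

\begin{theorem}\label{t:hopf}
Assume (H1)--(H5).
\begin{itemize}
\item[(i)] Consider a limiting sequence with $K(\mu_\infty)>1$ and $\delta T_0\to m\in[-\infty,\infty]$. The steady state is eventually stable if $m<m_\mathrm{H}$ and eventually unstable if $m>m_\mathrm{H}$.
\item[(ii)] Suppose that $f,g$ are real analytic in all arguments, that $\delta$ has a simple zero at an interior point $\mu_\mathrm{res}$ of $I$, and that $K(\mu_\mathrm{res})>1$. For large $L$, time-periodic solutions bifurcate from the steady state at
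\[
\mu_\mathrm{H}=\mu_\mathrm{res}+\frac{m_\mathrm{H}+o(1)}{\delta'(\mu_\mathrm{res})L},\qquad\text{with period}\quad\Big(\frac{2\pi\tau}{\omega_\mathrm{H}}+o(1)\Big)L .
\]
\end{itemize}
\end{theorem}

\subsection{Reduction to the characteristic equation}

\begin{lemma}\label{l:small}
Assume (H1)--(H4). Along a limiting sequence with $\delta T_0\to m\in(-\infty,\infty]$, the rescaled eigenvalues $\Lambda=\lambda T_0$ converge, locally and with algebraic multiplicity, to the zeros of
\[
\Delta_m(\Lambda)=1+\tfrac12\big(K\phi_m(\tau\Lambda)+\bar K\phi_m(\bar\tau\Lambda)\big),
\]
where $K$ and $\tau$ are evaluated at $\mu_\infty$.
\end{lemma}

\begin{proof}
Fix $M$ and let $|\lambda|T_0\leq M$. Then \eqref{e:adm} holds and $\theta_uT_0$ is bounded. Consider \eqref{e:lin} with $R=0$, unknowns $(Y,s)$, and the additional condition $\zeta=1$. This is a square linear system for $Y|_{y=0}\in\cD$ and $s$, analytic in $\lambda$.

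Solutions of \eqref{e:lin} with $R=0$ eventually satisfy $\|Y\|_\infty\leq C|\zeta|$. Indeed, if $\|Y\|_\infty=1$ and $\zeta\to0$, then $s\to0$ by \eqref{e:loop}, and Lemma \ref{l:loop} gives a contradiction. The square system is therefore invertible, and its solution is analytic and uniformly bounded. By \eqref{e:loop},
\[
E(\lambda):=-a^{-1}\rme^{-\theta_uT_0}s(\lambda)=\Delta(\lambda)+o(1)=\Delta_m(\lambda T_0)+o(1),
\]
uniformly on the disk. By Cramer's rule, $E$ is the characteristic determinant of the Dirichlet eigenvalue problem times a nonvanishing analytic function. Its zeros are thus the eigenvalues, with multiplicity. Since $\Delta_m(0)\neq0$, Hurwitz's theorem applies.
\end{proof}

\begin{lemma}\label{l:all}
Assume (H1)--(H5). Along a limiting sequence, let $\lambda$ be eigenvalues with $\Re\lambda\geq0$, and set $z=(\theta_u(\lambda)-\theta_0(\lambda))T_0$. Then $\lambda\to0$, eventually $\Re z\geq0$, and $1+K\phi_{\delta T_0}(z)\to0$.
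\end{lemma}

\begin{proof}
Let $D=\mathrm{diag}(D_u,D_v)$. Expansion in sine series shows that $(\lambda-D\partial_{xx})^{-1}$ and $\partial_x(\lambda-D\partial_{xx})^{-1}$ have $L^2$-norms $\rmO(|\lambda|^{-1})$ and $\rmO(|\lambda|^{-1/2})$ for $\Re\lambda\geq0$, uniformly in $L$. The remaining coefficients of the unweighted linearization are uniformly bounded. Hence $\lambda$ is bounded.

Suppose that a subsequence converges to $\lambda_\infty\neq0$. Normalize the weighted eigenfunctions by $\|Y\|_\infty=1$, center them at a point where the norm is attained, and pass to a locally uniform limit. The limit is bounded and nonzero. There are four possibilities for the centers.
\begin{itemize}
\item If $y$ stays bounded, the limit solves the eigenvalue problem of the boundary layer, contrary to (H5).
\item If $y\to\infty$ and $\xi\to-\infty$, it solves $Y'=(\cA_1+\lambda_\infty B)Y$ on $\R$. This is impossible, since the matrix is hyperbolic.
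\item If $\xi$ stays bounded, it solves the triangular eigenvalue problem of the front. Then (H5) gives first $U=0$ and next $V=0$.
\item If $\xi\to\infty$, then by \eqref{e:A0} the limit of $V$ solves a constant-coefficient problem, on $\R$ or on a half-line with Dirichlet data. It vanishes by (H5). Since $\Pi$ is bounded, the same argument then applies to $U$.
\end{itemize}
Hence $\lambda\to0$.

The hyperbolic matrices in (H5) have as many stable as unstable eigenvalues, since this is true for large real $\lambda$. Comparison with the counts in (H1) shows that $\Re\theta_u\geq0$ and $\Re\theta_j\leq0$ for small $\lambda$ with $\Re\lambda\geq0$. Thus $\Re z\geq0$, and \eqref{e:adm} holds. We apply Lemma \ref{l:loop} with $s=0$. Since $\|Y\|_\infty=1$, the numbers $\zeta$ stay away from zero, and so $\Delta(\lambda)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:st}]
(i) By \eqref{e:D0}, $|K(\mu_\infty)|<1$ for every limiting sequence. Since $|\phi_m(z)|\leq1$ for $\Re z\geq0$, Lemma \ref{l:all} excludes eigenvalues with $\Re\lambda\geq0$.

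(ii) Apply Lemma \ref{l:small} with $\Delta_\infty(\Lambda)=1+(\Re K)\rme^{-\tau\Lambda}$.

(iii) The function $1+\frac K2\rme^{-\tau\Lambda}$ has the simple zeros $\Lambda_j=(\log(-K/2)+2\pi\rmi j)/\tau$. Since $\tau\notin\R$, we have $\Re\Lambda_j\to\infty$ as $j$ tends to one of $\pm\infty$. On circles of a fixed small radius about $\Lambda_j$, the modulus of this function is bounded below independently of $j$, while
\[
|\rme^{-\bar\tau\Lambda}|=\rme^{-2\Re\tau\,\Re\Lambda}\,|\rme^{\tau\Lambda}|\to0 .
\]
By Rouch\'e's theorem, $\Delta_\infty$ has infinitely many zeros with $\Re\Lambda>0$. Lemma \ref{l:small} completes the proof.
\end{proof}

\subsection{Locating the Hopf bifurcation}
After multiplication by $m-z$, the equation $1+K\phi_m(z)=0$ is of the type studied by Hayes \cite{Hay}. We need its dependence on $m$, which we derive directly.

\begin{lemma}\label{l:roots}
Let $K>1$. Then $0<m_\mathrm{H}<\infty$. For $m<m_\mathrm{H}$, the function $1+K\phi_m$ has no zeros in $\Re z\geq0$. For $m=m_\mathrm{H}$, its only zeros there are $\pm\rmi\omega_\mathrm{H}$. They are simple and cross to the right with positive speed. For $m_\mathrm{H}<m\leq\infty$, it has zeros in $\Re z>0$.
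\end{lemma}

\begin{proof}
For bounded $m$, we have $\phi_m(z)\to0$ as $|z|\to\infty$ in $\Re z\geq0$. Zeros can therefore enter or leave this half-plane only at points $z=\rmi\omega$, and $\omega\neq0$ since $\phi_m(0)=1$. Put $b=1/\cI(m)$, so that $b\rme^m=b+m$, and put $w=m-\rmi\omega$. An imaginary zero satisfies
\begin{equation}\label{e:im}
Kb\,\rme^{w}=Kb-w,\qquad\text{and hence}\qquad \omega^2=(K+1)\,m\,\big(2Kb+(K-1)m\big),
\end{equation}
by taking moduli. The last factor equals $Kb(1+\rme^m)-m$. Thus there are no imaginary zeros for $m\leq0$, whatever the value of $K>0$. Deforming $K$ to $0$ shows that there are no zeros in $\Re z\geq0$ for $m\leq0$. For large $m$, including $m=\infty$, there is a zero near $\log K+\rmi\pi$. So $m_\mathrm{H}$ exists and is positive, and \eqref{e:im} determines $\omega_\mathrm{H}$.

It remains to show that every imaginary zero is simple and moves to the right as $m$ increases. With $S=1+Kb$, we have
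\[
\frac{\cI'(w)}{\cI(w)}=1-\frac Sw\neq0,\qquad \frac{\cI'(m)}{\cI(m)}=1-\frac{1-b}{m}.
\]
The zero is therefore simple. Differentiating $\cI(m)+K\cI(m-z)=0$ gives
\[
\frac{\rmd z}{\rmd m}=1-\Big(1-\frac{1-b}{m}\Big)\frac{w}{w-S},\qquad
|w-S|^2\,\Re\frac{\rmd z}{\rmd m}=\frac{1-b}{m}\,\omega^2-(K+1)\,b\,(m-S).
\]
Since $0<b<1$ for $m>0$, the last expression is positive if $m\leq S$. Otherwise $m>1$ and $b<2/3$. If $K\geq3$, then \eqref{e:im} gives
\[
\frac{1-b}{m}\,\omega^2\geq(1-b)(K^2-1)m>(K+1)bm,
\]
as required. If $K<3$, we use the imaginary part of \eqref{e:im}, $\omega=-Kb\rme^m\sin\omega$, which forces $|\omega|>\pi$. Then
\[
\frac{(K+1)\,b\,m\,(m-S)}{1-b}<\frac{4m^2(m-1)}{\rme^m-1-m}\leq\frac{96(m-1)}{12+4m+m^2}\leq8<\omega^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hopf}]
(i) Instability for $m>m_\mathrm{H}$ follows from Lemmas \ref{l:small} and \ref{l:roots}. Now let $m<m_\mathrm{H}$, and suppose that there are eigenvalues with $\Re\lambda\geq0$ along a subsequence. Take $z$ from Lemma \ref{l:all}. If $m$ is finite, then $z$ is bounded and accumulates at a zero of $1+K\phi_m$ in $\Re z\geq0$, contrary to Lemma \ref{l:roots}. If $m=-\infty$, then
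\[
\phi_{\delta T_0}(z)=\frac{|\delta|T_0}{|\delta|T_0+z}+o(1).
\]
The fraction has positive real part, so $1+K\phi_{\delta T_0}(z)$ cannot tend to zero.

(ii) Consider the interval of $\mu$ near $\mu_\mathrm{res}$ on which $|\delta L-m_\mathrm{H}|\leq\eps$, for small $\eps>0$. There, $T_0/L\to1$ by \eqref{e:T}. For large $L$, Lemmas \ref{l:small}--\ref{l:roots} give a simple eigenvalue $\lambda(\mu)$ with $\tau T_0\lambda(\mu)$ close to $\rmi\omega_\mathrm{H}$. Its real part has opposite signs at the two ends of the interval. All eigenvalues other than $\lambda(\mu)$ and its conjugate have negative real part.

By the analytic implicit function theorem, the steady state and $\lambda(\mu)$ are analytic in $\mu$. Hence $\Re\lambda$ changes sign at an isolated zero $\mu_\mathrm{H}$. Near this value there is a smooth family of two-dimensional center manifolds \cite[Ch.~6]{Hen}. On them, the return map to a ray through the steady state has the form
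\[
\varrho\mapsto\varrho\big(\rme^{2\pi\Re\lambda/\mathrm{Im}\,\lambda}+\rmO(\varrho)\big).
\]
By the intermediate value theorem, every small $\varrho>0$ is a fixed point for some $\mu$, and $\mu\to\mu_\mathrm{H}$ as $\varrho\to0$. The periods tend to $2\pi/\mathrm{Im}\,\lambda(\mu_\mathrm{H})$. Since $\eps$ was arbitrary, the expansions follow.
\end{proof}

\section{Models --- the effect of cross-damping}\label{s:mod}
We return to \eqref{e:model}. Write $D=d(1+\rmi\alpha)$, and assume
\[
d>0,\qquad 4d(1+\alpha^2)\rho<1,\qquad u_0\geq0,\qquad v_0>0,\qquad I\subset(0,\tfrac14).
\]
With principal square roots, the relevant quantities are
\begin{equation}\label{e:rates}
a=\frac{1-\sqrt{1-4\mu}}{2},\qquad
\nu_j=-\frac{1+\sqrt{1-4D(\rho+\rmi\beta-j\chi\mu)}}{2D},\qquad
\tau=\frac1{\sqrt{1-4\mu}}+\frac1{\sqrt{1-4D(\rho+\rmi\beta)}} .
\end{equation}
We assume that $\kappa\sigma_0<\frac12$. Then $\delta$ has a simple zero at $\mu_\mathrm{res}=\kappa\sigma_0(1-\kappa\sigma_0)$, before the branch point at $\mu=\frac14$.

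\begin{theorem}\label{t:mod}
In (ii) and (iii), let $\chi>0$ and let $v_0$ be sufficiently small, independently of $L$ and of $\mu\in I$.
\begin{itemize}
\item[(i)] For $\chi=0$ and $|\gamma|\leq\sqrt3$, both systems satisfy (H1)--(H4), and the steady state of Theorem \ref{t:ex} is stable.
\item[(ii)] The KPP-KPP system satisfies (H1)--(H5), and the steady state of Theorem \ref{t:ex} is its only steady state. For $\mu\in I$ with $\mu>\mu_\mathrm{res}$ and large $L$, it is stable if $\chi<\chi_\mathrm{c}(\mu)$ and unstable if $\chi>\chi_\mathrm{c}(\mu)$, where
\[
\chi_\mathrm{c}(\mu)=\frac{\kappa\sqrt{1-4d\rho}+da}{\kappa^2(1-a)} .
\]
If $\chi>\chi_\mathrm{c}(\mu_\mathrm{res})$ and $\mu_\mathrm{res}$ is interior to $I$, the Hopf bifurcation of Theorem \ref{t:hopf} occurs.
\item[(iii)] The CGL-KPP system satisfies (H1)--(H4). If $\beta\neq-\alpha\rho$, the steady state of Theorem \ref{t:ex} is unstable for every $\mu\in I$ with $\mu>\mu_\mathrm{res}$, once $L$ is large.
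\end{itemize}
\end{theorem}

For example, take the KPP-KPP parameters $d=5$, $\rho=0$, $\kappa=2$ from \cite{ADSS}. The gradual branch occupies $\frac6{25}<\mu<\frac14$, and $\chi_\mathrm{c}$ increases from $\frac53$ to $\frac94$ on this interval. For $\chi\geq\frac94$ and any such $\mu$, there is no stable steady state when $v_0$ is small and $L$ is large.

\begin{proof}
\textbf{An energy identity.}
Let $\Re D>0$, and let $P$ be bounded with $\sup\Re P<\Re\frac1{4D}$. Suppose that $D\varphi''+\varphi'+P\varphi=\lambda\varphi$ on an interval $J$, and that $\psi=\rme^{x/(2D)}\varphi\in H_0^1(J)$. Then
\begin{equation}\label{e:en}
\Re D\int_J|\psi'|^2+\int_J\Re\Big(\lambda+\frac1{4D}-P\Big)|\psi|^2=0,
\end{equation}
so $\varphi=0$ if $\Re\lambda\geq0$. For real coefficients, positivity of the same quadratic form gives the weak maximum principle. All potentials below qualify: $D=1$ and $P\leq\mu$ in the $u$-equation, and $\Re P\leq\rho$ in the $v$-equation.

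\textbf{Spatial modes and front.}
For constant $P$, the spatial exponents are $-\frac1{2D}\pm\sqrt{Q/D}$, with $Q=\lambda+\frac1{4D}-P$. Since $Q$ and $D$ have positive real part, so do $\sqrt{Q/D}$ and $\sqrt{QD}$. This gives (H1) and \eqref{e:rates}, with $\bp_1=(\sqrt\mu,0)$.

Since $1>2\sqrt\mu$, there is a positive, monotone KPP front $\bq$ of speed one \cite{KPP}. By \eqref{e:en}, applied to its derivative, it does not lie in the strong stable manifold of the origin. It therefore decays at the rate $a$. Solutions of its variational equation that are bounded at $-\infty$ are multiples of $\bq'$, because $\bp_1$ is a saddle. Let $\bw$ be a nonzero solution of the linear $v$-equation with exponent $\nu_0$ at $+\infty$. The coefficient of $\rme^{\nu_1\xi}$ at $-\infty$ is nonzero, again by \eqref{e:en}. This proves (H3).

\textbf{Boundary layer for $\chi=0$.}
Take a nonzero orbit in the strong stable manifold of the steady $v$-equation. If $v$ stayed bounded for decreasing $y$, then \eqref{e:en} on $\R$ would give $v=0$. So $|v|$ attains the value $v_0$, and a translation and a rotation give $v_\mathrm{b}$.

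The unforced $u$-equation has a solution $\underline u$ that increases from $\underline u(0)=0$ to $\sqrt\mu$. Indeed, $\frac12u_y^2+\frac\mu2u^2-\frac14u^4$ exceeds $\frac14\mu^2$ along the stable manifold of the saddle and increases as $y$ decreases. Since $h(v_\mathrm{b})\geq0$, the function $\underline u$ is a subsolution of the forced equation, and large constants are supersolutions. We obtain a bounded solution $u_\mathrm{b}\geq\underline u$ with $u_\mathrm{b}(0)=u_0$. Limits of its translates are bounded solutions $u\geq\sqrt\mu$ of the unforced equation on $\R$, and hence equal $\sqrt\mu$. The convergence is exponential by hyperbolicity. Applying \eqref{e:en} to the difference of two such solutions shows that $u_\mathrm{b}$ is unique.

The linearization is triangular. In its $v$-block, the linearized cubic term contributes at least $(2-\sqrt{1+\gamma^2})\int|v|^2|\psi|^2\geq0$ to \eqref{e:en}. Both blocks are therefore strictly dissipative in the weighted norms. On the half-line, this proves the nondegeneracy in (H2). On $(-L,0)$, it proves the stability claimed in (i).

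\textbf{Boundary layer for $\chi>0$.}
Append $r'=-\sigma_1r$ to the first line of \eqref{e:w}. The resulting system is smooth and autonomous, and $\{\bp_1\}\times\K e_1\times\{0\}$ is a normally hyperbolic manifold of equilibria. Boundary layers are intersections of its stable manifold with the boundary data, and nondegeneracy means transversality. Nondegenerate layers thus persist smoothly under changes of parameters. Together with uniqueness, this gives the continuity in $\mu$ needed above.

We scale $V$ so that its Dirichlet value is $1$ and $r(0)=v_0$. At $v_0=0$, the $u$-equation is unforced and is solved as before. The $v$-equation is linear. Its strongly decaying solution has no zeros, by \eqref{e:en}, so it can be normalized to have the value $1$ at $y=0$. The linearization is again triangular, and nondegenerate by \eqref{e:en}. Persistence gives (H2) for small $v_0$.

\textbf{Upstream boundary.}
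The eigenvectors are multiples of $(1,\nu)$, so they are transverse to $\cD$. Let $\hat e_u>0$ and $\hat e_0$ be the first components of $e_u$ and $e_0$. With $Q=\frac1{4D}-\rho-\rmi\beta$, definition \eqref{e:VPsi} gives
\[
k(x)=\frac{1-\rme^{\sqrt{1-4\mu}\,x}}{\hat e_u\sqrt{1-4\mu}}\;h\Big(\hat e_0\big(1-\rme^{2\sqrt{Q/D}\,x}\big)\Big).
\]
In the real case, \eqref{e:en} shows that neither $v_\mathrm{b}$ nor the first component of $\bw$ has a zero, so $\hat e_0>0$. In both cases, therefore, $k>0$ on $x<0$ and $k_\infty>0$. We have $c=k_\infty$ for $\delta=0$ and $c=\delta\int_{-\infty}^0\rme^{\delta x}k\,\rmd x$ for $\delta>0$. This proves (H4).

\textbf{Stability of the building blocks.}
In the KPP-KPP system, $\Re\sqrt{Q/D}$ strictly exceeds its value at $\lambda=0$ whenever $\Re\lambda\geq0$ and $\lambda\neq0$. Each weight in (H5) therefore separates the two spatial exponents, and the growth conditions imply the decay needed in \eqref{e:en}. This proves (H5) for the matrices and the front. By triangularity, it also proves it for the boundary layer at $v_0=0$.

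For small $v_0$, large $|\lambda|$ is excluded uniformly by the resolvent bounds used in Lemma \ref{l:all}, now on the half-line and in the weighted variables. On the remaining compact part of $\Re\lambda\geq0$, including $\lambda=0$, the unstable spectrum of $\cA_1+\lambda B$ stays away from the imaginary axis. The space of bounded solutions thus depends continuously on $(\lambda,\mu,v_0)$, and it remains transverse to $\cD$.

\textbf{The gain.}
In the real case, $\sigma_1$ is the larger root of $d\sigma^2-\sigma+\rho=\chi\mu$, and $K>1$ means $\sigma_1>\sigma_0+a/\kappa$. This is equivalent to
\[
\chi\mu>(2d\sigma_0-1)\frac a\kappa+\frac{da^2}{\kappa^2}.
\]
Since $2d\sigma_0-1=\sqrt{1-4d\rho}$ and $\mu=a(1-a)$, the condition reads $\chi>\chi_\mathrm{c}$. In the complex case, \eqref{e:rates} shows that $K\neq0$ for $\chi>0$, and that $\tau$ is real only if $\beta=-\alpha\rho$. The stability and bifurcation statements in (ii) and (iii) now follow from Theorems \ref{t:st} and \ref{t:hopf}.

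\textbf{Uniqueness.}
We adapt the nodal argument of L\'opez-G\'omez and Pardo for predator-prey systems \cite{LP}. By the maximum principle, every steady state of the KPP-KPP system has $v\geq0$, and then $u\geq0$. The difference $(\tilde u,\tilde v)$ of two steady states vanishes at both ends and solves
\[
-\mathcal L_1\tilde u=b_1\tilde v,\qquad -\mathcal L_2\tilde v=-b_2\tilde u,
\]
where $b_1,b_2\geq0$ and both operators obey the maximum principle.

Suppose that $\tilde u\not\equiv0$. By analyticity, and after exchanging the two states if necessary, there are points $-L=x_0<\dots<x_n=0$ with $(-1)^{j-1}\tilde u\geq0$ and $\tilde u\not\equiv0$ on $[x_{j-1},x_j]$. If $\tilde v(x_1)\leq0$, the maximum principle on $[x_0,x_1]$ gives $\tilde v\leq0$ and then $\tilde u\leq0$, a contradiction. Hence $\tilde v(x_1)>0$. Repeating the argument with alternating signs gives $(-1)^{j-1}\tilde v(x_j)>0$ for all $j$, which contradicts $\tilde v(0)=0$. Thus $\tilde u=0$, and then $\tilde v=0$.
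\end{proof}

\section{Discussion}\label{s:d}
Under (H1)--(H4), the gradual law of \cite{ADSS} always describes a branch of steady states. Whether that branch is observed depends on the wake, through the difference between the spatial exponents of $v$ on the two sides of the front. Two systems with the same linearization at the trivial state and the same resonant coupling can therefore have different transitions, one steady and one oscillatory. For oscillatory modes, the stability found without back coupling is fragile: at a generic frequency, any fixed $\chi>0$ destroys it in a long enough domain.

Several questions remain. We have not determined the direction of the Hopf bifurcation, the attractor beyond it, or stability at the borderline $K=1$. Since the number of unstable modes diverges, we expect excursions of the front on the scale $L$, but we have no proof. Our hypotheses require a steady boundary layer and the invariant subspace $v=0$. They exclude the linear back coupling for which irregular front motion was seen numerically in \cite{ADSS}, and it would be interesting to know whether the same loop causes that motion. Finally, the round-trip time $\tau T_0$ in \eqref{e:model} involves the factor $(1-4\mu)^{-1/2}$, which diverges at the branch point. The crossover to the hard transition there requires a separate analysis.

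\begin{thebibliography}{99}\small
\bibitem{ADSS} M.~Avery, C.~Dedina, A.~Smith, and A.~Scheel. Instability in large bounded domains---branched versus unbranched resonances. \emph{Nonlinearity} 34 (2021), 7916--7937.
\bibitem{AHS} M.~Avery, M.~Holzer, and A.~Scheel. Selection mechanisms in front invasion. arXiv:2512.07764.
\bibitem{CC} A.~Couairon and J.-M.~Chomaz. Absolute and convective instabilities, front velocities and global modes in nonlinear systems. \emph{Physica D} 108 (1997), 236--276.
\bibitem{FHS} G.~Faye, M.~Holzer, and A.~Scheel. Linear spreading speeds from nonlinear resonant interaction. \emph{Nonlinearity} 30 (2017), 2403--2442.
\bibitem{Hay} N.~D.~Hayes. Roots of the transcendental equation associated with a certain difference-differential equation. \emph{J. London Math. Soc.} 25 (1950), 226--232.
\bibitem{Hen} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.
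\bibitem{Hol} M.~Holzer. Anomalous spreading in a system of coupled Fisher--KPP equations. \emph{Physica D} 270 (2014), 1--10.
\bibitem{HS} M.~Holzer and A.~Scheel. Criteria for pointwise growth and their role in invasion processes. \emph{J. Nonlinear Sci.} 24 (2014), 661--709.
\bibitem{KPP} A.~Kolmogorov, I.~Petrovskii, and N.~Piskunov. \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique. \emph{Bull. Univ. \'Etat Moscou, S\'er. A} 1 (1937), 1--25.
\bibitem{Kul} A.~G.~Kulikovskii. On the stability of homogeneous states. \emph{J. Appl. Math. Mech.} 30 (1966), 180--187.
\bibitem{LWY} M.~Lichtner, M.~Wolfrum, and S.~Yanchuk. The spectrum of delay differential equations with large delay. \emph{SIAM J. Math. Anal.} 43 (2011), 788--802.
\bibitem{Lin} X.-B.~Lin. Using Melnikov's method to solve Silnikov's problems. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 116 (1990), 295--325.
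\bibitem{LP} J.~L\'opez-G\'omez and R.~Pardo. Existence and uniqueness of coexistence states for the predator-prey model with diffusion: the scalar case. \emph{Differential Integral Equations} 6 (1993), 1025--1031.
\bibitem{SS} B.~Sandstede and A.~Scheel. Absolute and convective instabilities of waves on unbounded and large bounded domains. \emph{Physica D} 145 (2000), 233--277.
\bibitem{TPK} S.~M.~Tobias, M.~R.~E.~Proctor, and E.~Knobloch. Convective and absolute instabilities of fluid flows in finite geometry. \emph{Physica D} 113 (1998), 43--72.
\bibitem{vS} W.~van Saarloos. Front propagation into unstable states. \emph{Phys. Rep.} 386 (2003), 29--222.
\end{thebibliography}

\end{document}
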